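\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\A{\mathcal A}
\def\V{\mathcal V}
\def\HH{\mathcal H}
\def\U{\mathcal U}
\def\K{\mathcal K}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\Y{\mathsf Y}
\def\J{\mathsf J}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An exact renormalization group for nonlinear gravitational clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaite proposed that the scale evolution and the time evolution of a
self-gravitating fluid obey equivalent Fokker--Planck equations. He found an
approximate equivalence, restricted to a linear force. We prove an equivalence
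for the full nonlinear equations of a three-dimensional pressureless fluid, in
the limit of small initial variance per octave $\ep$ (spectral index near
$-3$). Neither the total variance nor the density contrast has to be small.
The coarse-grained history of the fluid follows a closed diffusion in scale,
with an explicit field-dependent noise, and with a root-mean-square error
$O(\ep^{1/2}\ln^2\ep)$. The limit does not depend on the window, and its
Fokker--Planck operator also generates the evolution in time. The result is
non-perturbative when the small-scale initial power is switched off in regions
close to collapse. For unmodified Gaussian data it holds at every order of
perturbation theory.
\end{abstract}

\section{The fluid and its initial fluctuations}

\subsection{Lagrangian hydrodynamics}

Consider a pressureless fluid in an Einstein--de Sitter universe. The scale
factor $a\in(0,1]$ serves as time, and a dot means $a\,\partial_a$. The
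particle labelled $q\in\mathbb R^3$ has comoving position $x(q,a)$. With
$J=\nabla_qx$, the density in units of the background density is
$\varrho=1/\det J$, and
\begin{equation}
\ddot x+\tfrac12\dot x=g,\qquad
\nabla_x\cdot g=-\tfrac32(\varrho-1),\qquad \nabla_x\times g=0 .
\label{EP}
\end{equation}
We seek the growing solution, $\varrho=1+a\,\delta_0(q)+o(a)$ as $a\to0$.

Put $g=\frac32ay$ and $Y=\nabla_qy$. The first equation is solved by
\[
x=q+a\,\A y,\qquad \A y(a)=3\int_0^1(1-\sqrt t\,)\,y(at)\,dt ,
\]
so that $J=I+aM$ with $M=\A Y$. The field equations take their usual
Lagrangian form \cite{EB}, namely $a\cof J:Y=\det J-1$ and $J^TY=Y^TJ$. The
first of these reads $(1-\A)\tr Y+aQ=0$, where
\[
Q=\tr M\tr Y-\tr(MY)-\tr\cof M+a\,(\cof M:Y-\det M).
\]
Let $\V f(a)=\frac35\int_0^a[1-(s/a)^{5/2}]f(s)\,ds$. Since
$\A a^m=3a^m/[(m+1)(2m+3)]$, one checks on powers of $a$ that $1-\A$
annihilates constants and maps $af+\V f$ to $af$. Hence Eqs.~(\ref{EP}) and
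the initial condition follow from the single equation
\begin{equation}
\F(Y):=(\tr Y+aQ+\V Q)\,I+J^TY-Y^TJ=-\delta_0\,I .
\label{F}
\end{equation}

We regard $Y(q)$ as the whole \emph{history} $a\mapsto Y(q,a)$. Its entries
belong to the Sobolev space $\HH=H^1(0,1)$, which is both a Hilbert space and
an algebra, and $|Y|$ denotes its norm. Then $\F$ is a continuous cubic
polynomial. The histories without shell crossing form the union of the sets
\[
\U_R=\{Y:\ |Y|\le R,\ \min_a\det J\ge1/R\},\qquad R\ge1 .
\]

\subsection{Spectrum and coarse graining}

Let $\delta_G$ be a homogeneous and isotropic Gaussian field with power
spectrum $P(k)$. Let $S(k)$ be its variance in wavenumbers below $k$, and
$k(S)$ the inverse function. With $\cas=\cos+\sin$, we can write
\begin{equation}
\delta_G(q)=\iint\cas\big(k(S)\,n\cdot q\big)\,B(dS,dn).
\label{G}
\end{equation}
Here $n$ runs over the unit sphere, $dn$ is the uniform probability on it, and
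$B$ is a white noise of intensity $dS\,dn$.

We assume that $\delta_G=\delta_1+\dots+\delta_N$, where $\delta_j$ contains
the octave $\frac12<k\ell_j\le1$ and $\ell_j=2^{-j}$. The number $N$ is
arbitrary and enters none of our estimates. The variances $v_j$ of the octaves
must satisfy
\begin{equation}
v_j\le\Lambda\ep,\qquad \sum_j\sqrt{v_j}\le\Lambda\ep^{-1/2},
\label{spec}
\end{equation}
with $\Lambda$ fixed and $\ep$ small. Examples are $P\propto k^{-3}$ over
$1/\ep$ octaves and $P\propto k^{-3+\ep}$ over any number of octaves, in both
cases with any fixed total variance. The index $-3$ is the one approached by
cold dark matter on small scales.

The window $W$ may be the top-hat or any Schwartz function of unit integral.
We put $W_L=L^{-3}W(\cdot/L)$, and $\varrho_L=W_L*\varrho$ is the
\emph{evolved} density, smoothed in Eulerian space. We also put
$S_j=v_1+\dots+v_j$ and $S_L=\sum_{\ell_j\ge L}v_j$.

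\subsection{Collapsing regions}\label{data}

A Gaussian field is unbounded, so one cannot expect it to produce a
single-stream flow in all of space. As in excursion set theory, we stop adding
finer structure to a region once it is close to collapse. Fix a Lipschitz
function $\chi(Y)\in[0,1]$ that vanishes outside some $\U_R$. It may equal $1$
on any prescribed smaller set $\U_{R'}$, however large $R'$ is.

Let $\varphi_j=-\Delta^{-1}\delta_j$. Starting from $Y_0=0$, we define
successively
\begin{equation}
\psi_j=\chi_j\,c_j\,\varphi_j,\qquad
\F(Y_j)=\Delta(\psi_1+\dots+\psi_j)\,I,\qquad Y_j=\nabla y_j .
\label{rec}
\end{equation}
The factor $\chi_j$ is $\chi(Y_{j-1})$, averaged with a smooth kernel
supported in a ball of radius $\ell_j$. The factor $c_j$ clips rare values of
the octave:
\[
c_j=c\Big(\frac{m_j}{\sqrt{v_j}\,\ln(1/\ep)}\Big),\qquad
m_j(q)=\ell_j^{-2}\int\frac{|\varphi_j(q+\ell_js)|}{(1+|s|^2)^2}\,d^3s ,
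\]
where $c$ is smooth, equals $1$ on $[0,1]$ and vanishes beyond $2$. At a given
point, the probability that $c_j\ne1$ is smaller than any power of $\ep$. Our
fluid is $Y=Y_N$, with initial contrast $\delta_0=-\Delta\sum_j\psi_j$. Only
the initial data have been modified; the equations of motion are (\ref{EP}).

\section{The nonlinear renormalization group equation}

A short plane wave with direction $n$ sees the longer waves as a homogeneous
background history $Y$. Its linear response is
\begin{equation}
R_n[Y]=\xi_n\otimes n,\qquad \xi_n=-A_n(Y)^{-1}n,\qquad
A_n(Y)\,\xi:=\big(\F'(Y)[\xi\otimes n]\big)\,n .
\label{R}
\end{equation}
The operator $A_n(Y)$ is invertible on $\HH^3$ for every history without shell
crossing (Lemma~\ref{sym} of the appendix). Note that $R_{-n}=R_n$. In
Sec.~\ref{wave} we reduce $R_n$ to one scalar ordinary differential equation.

Define a field of histories $\Y_S(q)$ by the It\^o equation
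\begin{equation}
d\Y_S(q)=\chi\big(\Y_S(q)\big)\int R_n[\Y_S(q)]\,
\cas\big(k(S)\,n\cdot q\big)\,B(dS,dn),\qquad \Y_0=0,
\label{SDE}
\end{equation}
where $B$ is the noise of Eq.~(\ref{G}). The coefficients are bounded and
Lipschitz, so there is a unique solution \cite{DZ}. It stops where $\chi$
vanishes, and therefore stays in $\U_R$. We write $\J_S=I+a\A\Y_S$.

\begin{theorem}\label{main}
Fix $\Lambda$, $\chi$ and $W$. There are constants $\ep_0$ and $C$ such that
the following holds for every spectrum satisfying (\ref{spec}) with
$\ep<\ep_0$.

(a) For almost every realization, Eqs.~(\ref{rec}) have solutions. The fields
$Y_j$ are statistically homogeneous, and $Y=Y_N$ gives a single-stream solution
of (\ref{EP}) in all of space for $0<a\le1$.

(b) At every point $q$,
\begin{equation}
\E\sup_L\big|W_L*Y(q)-\Y_{S_L}(q)\big|^2+
\E\sup_{L,a}\Big|\varrho_L\big(x(q,a),a\big)-\frac1{\det\J_{S_L}(q,a)}\Big|^2
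\le C\ep\ln^4\ep .
\label{bound}
\end{equation}

(c) For Lipschitz $f$, the volume average
$\langle f(\varrho_L)\rangle:=\E[\det J\,f(\varrho_L(x(q,a),a))]$ equals
$\E[\det\J_{S_L}\,f(1/\det\J_{S_L})]+O(\ep^{1/2}\ln^2\ep)$, uniformly in $L$
and $a$.
\end{theorem}

The proof is given in the appendix. Since (\ref{bound}) compares the two fields
in the same realization, it controls their joint distributions at any finite
set of points and at all scales. By It\^o's formula, the probability functional
of the limit obeys
\begin{equation}
\frac{\partial\PP}{\partial S}=\frac12\iint d^3q\,d^3q'\,
\frac{\delta^2}{\delta Y(q)\,\delta Y(q')}:\big(\mathcal N_S(q,q')\,\PP\big),
\label{ERG}
\end{equation}
\[
\mathcal N_S(q,q')=\int dn\,\cos\big(k(S)\,n\cdot(q-q')\big)\,
(\chi R_n)[Y(q)]\otimes(\chi R_n)[Y(q')] .
\]
The equation is understood weakly, against smooth functions of finitely many
values $Y(q_1),\dots,Y(q_p)$. This is our renormalization group equation. It
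closes separately for each $p$, so there is no hierarchy to truncate. It has no
drift, and all the gravitational nonlinearity lies in the noise.

The modification of the data in Sec.~\ref{data} is not needed in perturbation
theory, as the following result shows. It is also proved in the appendix.

\begin{theorem}\label{pert}
Let $Y^{(m)}$ be the term of order $m$ in Lagrangian perturbation theory for
the unmodified Gaussian data $\delta_0=\delta_G$. Let $\Y^{(m)}$ be the term of
order $m$ in the expansion of $\Y_{S_N}$, with $\chi=1$, in powers of the noise.
Under (\ref{spec}), $\E|Y^{(m)}(q)-\Y^{(m)}(q)|^2\to0$ as $\ep\to0$, for
every $m$.
\end{theorem}

For $P\propto k^{-3}$ the variance $S$ is a logarithm of the scale, so
Eq.~(\ref{ERG}) sums the leading logarithms of all loop orders.

The proposal of a Fokker--Planck renormalization group for this fluid is due to
Gaite \cite{Gaite}. His equation, of Wilson--Polchinski type, has a linear
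drift and a field-independent noise, and its derivation does not use the
equations of motion. If we replace $\chi R_n[Y]$ by $R_n[0]=-n\otimes n$,
Eq.~(\ref{SDE}) reduces to the Zel'dovich approximation and its trace to the
random walk of Bond \emph{et al.}\ \cite{Bond}. Closest in aim is the work of
St\"ucker, Busch and White \cite{SBW}, who obtain single-stream densities by
feeding the linear walk into a triaxial collapse model with a prescribed tidal
field. Here the tidal field is derived. Other renormalization group equations
for gravitational clustering \cite{RG} are solved by expansion or truncation,
and saddle-point calculations of the density distribution \cite{LD} rely on a
small total variance. To our knowledge, no closed nonlinear equation in scale
has previously been derived from (\ref{EP}) with a bound on the error.%
\footnote{The response to a homogeneous background is the idea of the
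anisotropic separate universe \cite{SU}. Successive shells of modes act as a
noise in stochastic inflation \cite{Star}. Closest in method is the work of
Morfe, Otto and Wagner \cite{MOW}, who obtain a matrix diffusion in the
logarithm of the scale for a linear drift--diffusion equation.}

\section{Scale evolution and time evolution}

Gaite compared his equation with the Fokker--Planck equation of the
Kardar--Parisi--Zhang model, which is an approximate dynamics with an external
noise. Assuming dynamical scaling, he found that the two roughly agree if the
force is linear and the noise spectrum is identified with the scale derivative
of the filtered power spectrum. For the dynamics (\ref{EP}), the correspondence
becomes an identity in our limit, and the nonlinearity does not spoil it.

We now take $\chi=1$ and run Eq.~(\ref{SDE}) until the history has left every
$\U_R$. Up to its exit from any given $\U_R$, this process coincides with one
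covered by Theorem~\ref{main}. The response is causal, so the same can be done
for histories on $[0,a]$. We map these to $[0,1]$ by
$(\Theta_aY)(s)=a\,Y(as)$. Define
\[
\mathcal Gf(Y)=\frac12\int dn\,f''(Y)\big[R_n[Y],R_n[Y]\big].
\]

\begin{theorem}\label{time}
Let $\PP_{a,S}$ be the distribution of $\Theta_a\Y_S(q)$, restricted to the
histories on $[0,a]$ that survive up to $S$. It does not depend on $q$ or on the
shape of the spectrum, and
\begin{equation}
\frac{\partial\PP}{\partial\ln a}=2\,\frac{\partial\PP}{\partial\ln S}
=2a^2S\;\mathcal G^*\PP ,
\label{ST}
\end{equation}
weakly against smooth functions with bounded derivatives and support in some
$\U_R$. For $P\propto k^{-3+\ep}$, with $S=L^{-\ep}$, the distribution of the
whole field $s\mapsto\Theta_a\Y_S(Ls)$ depends on $a$ and $L$ only through
$\ln a-\frac\ep2\ln L$.
\end{theorem}

\begin{proof}
The definition of $\F$ gives $\F(\Theta_aY)=\Theta_a\F(Y)$. Differentiating,
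and using $\Theta_an=an$, we get $\Theta_aR_n[Y]=a\,R_n[\Theta_aY]$. Thus
$\Theta_a\Y$ solves (\ref{SDE}) with the noise $aB$. In the variable $S'=a^2S$
this is a white noise of unit intensity, and the wavenumber is $k(S'/a^2)$.

By homogeneity we may take $q=0$, where the wavenumber drops out of
(\ref{SDE}). Hence $\PP_{a,S}=\PP_{1,a^2S}$. For a test function supported in
$\U_R$, apply It\^o's formula up to the exit from $\U_{R'}$, $R'>R$, and let
$R'\to\infty$. This gives $\partial_S\PP_{1,S}=\mathcal G^*\PP_{1,S}$, and
(\ref{ST}) follows. For the power law, $k(S'/a^2)=a^{-2/\ep}k(S')$, which
amounts to replacing $L$ by $a^{-2/\ep}L$.
\end{proof}

The dependence on $a^2S$ alone is the familiar self-similarity \cite{Pee}. What
is new in (\ref{ST}) is the closed operator $\mathcal G^*$ that generates both
evolutions. The kernel $\mathcal N_S$ also shows how Gaite's identification of
the noise extends to the nonlinear case: the spectrum of the shell being added
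is multiplied by one factor $R_n$ at each point.

\section{The distribution of the density}

\subsection{Growth of a short wave}\label{wave}

The antisymmetric part of $\F'(Y)[\xi\otimes n]$ has the form
$e\otimes n-n\otimes e$, so Eq.~(\ref{R}) is equivalent to $\F'(Y)R_n=-I$.
Moreover, $\F$ is a combination of Jacobians, and is therefore affine along
$\xi\otimes n$. By It\^o's formula, $\F(\Y_S)$ remains a time-independent
multiple of $I$. Thus the limiting histories satisfy the field equations, and
$R_n$ satisfies their linearization. With $K=\ddot J+\frac12\dot J$, these
equations say that $J^TK$ is symmetric and $\tr(KJ^{-1})=-\frac32(\varrho-1)$.
Integrating the first one from $a=0$ shows that $J^T\dot J$ is symmetric.

Write the variation of $J$ as $\zeta\otimes n$, with $\zeta=a\A\xi_n=-J\eta_n$.
Put $G=J^TJ$, $\kappa^2=n\cdot G^{-1}n$ and $D_n=n\cdot\eta_n$; the last
quantity is the relative variation of the density. The vector
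\[
e=J^T(\ddot\zeta+\tfrac12\dot\zeta)-K^T\zeta
=-(a\partial_a+\tfrac12)(G\dot\eta_n)
\]
must be parallel to $n$, by the linearized symmetry condition. The linearized
trace condition is $n\cdot G^{-1}e=-\frac32\varrho D_n$. Since $\dot\eta_n\to0$
as $a\to0$, the vector $G\dot\eta_n$ is also parallel to $n$, and we obtain
\begin{equation}
\ddot D_n+\Big(\frac12-2\frac{\dot\kappa}\kappa\Big)\dot D_n
=\frac32\varrho\,D_n,\quad D_n\sim a\ \ (a\to0),\qquad
\eta_n=\int_0^a\frac{G^{-1}n}{\kappa^2}\,dD_n .
\label{growth}
\end{equation}
At $q=0$, the renormalization group therefore reads
\[
d\J=-\chi\,\J\int\eta_n\otimes n\;B(dS,dn),\qquad
d\det\J=-\chi\det\J\int D_n\,B(dS,dn).
\]
The second equation has no It\^o term because the increments have rank one.
For the limiting volume averages of Theorem~\ref{main}(c), it gives
\begin{equation}
\frac{d}{dS}\langle f(\varrho)\rangle
=\frac12\,\E\Big[\chi^2\varrho\,f''(\varrho)\int D_n^2\,dn\Big].
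\label{mom}
\end{equation}
Equivalently, $\partial_Sp=\frac12\partial_\varrho^2(\varrho^2\mathcal Dp)$,
where $p$ is the distribution of the density and $\mathcal D$ is the
volume-weighted mean of $\chi^2\int D_n^2\,dn$ at given $\varrho$. This
coefficient has to be computed from the equation for the histories.

\subsection{Comparison with perturbation theory}

As a check, take $\chi=1$ near $Y=0$ and expand in the noise,
$\J=I+aM_1+a^2M_2+\cdots$. Put $\delta=-\tr M_1$, $t=-n\cdot M_1n$ and
$w=|M_1n|^2$. Since $M_1=-\iint n'\otimes n'\,B(dS,dn')$, we have
$\E\delta^2=S$, $\E t\delta=\E w=S/3$ and $\E t^2=S/5$. Both $\J$ and $\det\J$
are martingales, so their second-order terms have zero mean. Omitting these
terms,
\[
\varrho=1+a\delta+a^2\delta^2+\cdots,\qquad
\ln\kappa^2=2at+a^2(3w-2t^2)+\cdots .
\]
Equation~(\ref{growth}) gives $D_n=a+d_2a^2+d_3a^3+\cdots$, with
\[
d_2=\tfrac37\delta+\tfrac47t,\qquad
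9\,\E d_3=\E\big[4td_2+6w-4t^2+\tfrac32(\delta d_2+\delta^2)\big]
=\tfrac{163}{35}S .
\]
At $a=1$, to first order in $S$,
\[
\E[\varrho D_n^2]=1+\big(1+\tfrac{26}{21}+\tfrac{101}{245}
+\tfrac{326}{315}\big)S,\qquad
\E[(\varrho-1)\varrho D_n^2]=\tfrac{68}{21}S .
\]
Integrating (\ref{mom}), we find
\[
\langle(\varrho-1)^2\rangle=S+\frac{4063}{2205}S^2+O(S^3),\qquad
\langle(\varrho-1)^3\rangle=\frac{34}7S^2+O(S^3).
\]
These reproduce Peebles' skewness \cite{Pee} and the known one-loop coefficient
$1.843$ for the index $-3$ \cite{SF}.

\section{Range of validity}

The small parameter is the variance of one octave. The fluctuations accumulated
over many octaves can be large, and the fluid elements can be strongly deformed.
However, our constants deteriorate as $\chi$ admits histories closer to shell
crossing, and we prove nothing about multi-stream regions. In particular, we
have not shown that their small-scale motions would leave the single-stream
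regions unaffected beyond perturbation theory. Pressure, external noise and
spectra far from the index $-3$ are also outside the theorems.

\section*{Appendix: Derivation of the renormalization group equation}

We add one octave at a time. The solution built from the earlier octaves is not
small, but it varies slowly on the scale of the new one. This lets us freeze the
coefficients of the linearized equation.

Put $b=\sqrt\ep\ln(1/\ep)$, $b_j=\sqrt{v_j}\ln(1/\ep)$ and $\alpha=1/4$. Let
$\K_0=\operatorname{supp}\chi\cup\{0\}$, and let $\K$ be its closed
$d$-neighbourhood, with $d>0$ so small that $\K\subset\U_{2R}$. The constants
in $\lesssim$ are independent of $\ep$, $N$, $j$, the point and the
realization. By (\ref{spec}),
\begin{equation}
b_j\lesssim b,\qquad \sum_jb_j^2\lesssim\ln^2\ep,\qquad
b^2\sum_jb_j\to0\quad(\ep\to0).
\label{sums}
\end{equation}
Equation~(\ref{F}) is invariant under a change of the unit of length in $q$
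and $y$.

\subsection*{1. The response to a plane wave}

\begin{lemma}\label{sym}
On $\U_R$, the operator $A_n(Y)$ is invertible. Its inverse is uniformly
bounded together with each of its derivatives in $n$, and is Lipschitz in $Y$.
\end{lemma}

\begin{proof}
Write $A_n=E_n+V_n$, where $E_n$ is the multiplication operator
\[
E_n\xi=(\xi\cdot\cof J\,n)\,n+(I-n\otimes n)J^T\xi .
\]
Substituting $\xi=J^{-T}\xi'$ gives $\det E_n=|\cof J\,n|^2$. This is bounded
below on $\U_R$, so the entries of $E_n^{-1}$ are bounded in $\HH$.

In every term of $V_n$, the argument passes through $a\A$ or $\V$. These are
integrals over $[0,a]$ with bounded kernels, and they map bounded functions to
Lipschitz functions. Hence
\[
|V_n\xi(a)|\le C\int_0^a\sup_{[0,s]}|\xi|\,ds,\qquad
\|V_n\xi\|_{\HH}\le C\sup_{[0,1]}|\xi| .
\]
By the first bound, the Neumann series for $\xi=E_n^{-1}(f-V_n\xi)$ converges
uniformly, with terms bounded by $C^m\sup|f|/m!$. By the second,
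$\|\xi\|_\HH\le C\|f\|_\HH$. The other assertions follow from the resolvent
identity, since $A_n(Y)$ is polynomial in $n$ and $Y$.
\end{proof}

We denote by $T_{\bar Y}$ the Fourier multiplier $R_{k/|k|}[\bar Y]$, for a
fixed history $\bar Y$.

\subsection*{2. Norms and Jacobians}

Fix a point $p$. For $\gamma\in\{0,\frac12\}$ let
$w(q,r)=(1+|q-p|+r)^\gamma$. For $u:\mathbb R^3\to\HH^3$, taken modulo
constants, define
\[
\|u\|_\gamma=\sup_{q\ne q'}
\frac{|u(q)-u(q')|+|\nabla u(q)-\nabla u(q')|}{|q-q'|^\alpha\,w(q,|q-q'|)} .
\]
We abbreviate $\|u\|=\|u\|_0$, and call $X$ the Banach space on which this norm
is finite. The space $X$ does not depend on the unit of length, although its
norm does. We have $|\nabla u(q)|\lesssim w(q,1)\|u\|_\gamma$.

Let $\Pi_r$, $r\in2^{\mathbb Z}$, be a smooth Littlewood--Paley partition, with
$\Pi_r$ selecting wavenumbers of order $1/r$. With
$\omega(r)=r^\alpha\min(1,r)$,
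\begin{equation}
\|u\|_\gamma\asymp\sup_{r,q}\frac{|\Pi_ru(q)|}{\omega(r)\,w(q,r)} .
\label{LP}
\end{equation}
One inequality follows from the vanishing moments of the kernel of $\Pi_r$. For
the other, bound the increments of the pieces by their size if $r\le|q-q'|$ and
by their gradient otherwise. The sums converge because $\alpha+\gamma<1$. Here
and below, the weight at $q'$ exceeds the weight at $q$ by at most a power of
$1+|q'-q|/r$, which the rapidly decreasing kernels absorb.

Suppose that $\|u_i\|\le\beta$ in the unit $\ell_i$, for each $i$. Then
\begin{equation}
\Big|W_L*\sum_i\nabla u_i-\sum_{\ell_i\ge L}\nabla u_i\Big|\lesssim\beta .
\label{win}
\end{equation}
Indeed, a term with $\ell_i\ge L$ contributes $\beta(L/\ell_i)^\alpha$. A term
with $\ell_i<L$ contributes $\beta(\ell_i/L)^{1-\alpha}$, after moving the
gradient onto $W_L$.

Now put $z=(q,y)$. Every term of $\F$ is a Jacobian of three functions chosen
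among the components of $q$, $y$ and $\A y$, followed by a bounded operator on
$\HH$. Therefore
\[
\F(\nabla y)=\{z,z,z\},\qquad
\{f,g,h\}:=\epsilon^{\mu\nu\sigma}
\mathcal B(\partial_\mu f,\partial_\nu g,\partial_\sigma h),
\]
where $\mathcal B$ is a bounded alternating trilinear map. The bracket is
symmetric, and it is a divergence:
\begin{equation}
\{f,g,h\}=\partial_\mu\big[\epsilon^{\mu\nu\sigma}
\mathcal B(f,\partial_\nu g,\partial_\sigma h)\big].
\label{null}
\end{equation}
Identifying $u$ with $(0,u)$, we have $\F'(Y)\nabla u=3\{u,z,z\}$.

\begin{lemma}\label{jac}
Let $\Phi$ be a Schwartz kernel with zero integral, and
$\Phi_r=r^{-3}\Phi(\cdot/r)$. Then
\[
r\,|\Phi_r*\{u,g,h\}(q)|\lesssim\omega(r)\,w(q,r)\,\|u\|_\gamma\,
\|\nabla g\|_{C^\alpha}\|\nabla h\|_{C^\alpha}.
\]
For $r\ge1$ the integral of $\Phi$ need not vanish.
\end{lemma}

\begin{proof}
For $r<1$, subtract the value of the bracket at $q$ and use its H\"older
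continuity. For $r\ge1$, apply (\ref{null}) with $f=u-u(q)$ and integrate by
parts.
\end{proof}

Defining $\Delta^{-1}\dv$ as the sum of its dyadic pieces, we deduce from
(\ref{LP}) that
\begin{equation}
\|\Delta^{-1}\dv\{u,g,h\}\|_\gamma\lesssim
\|u\|_\gamma\|\nabla g\|_{C^\alpha}\|\nabla h\|_{C^\alpha}.
\label{tri}
\end{equation}
The divergence of a matrix acts on its second index.

\subsection*{3. The linearized equation}

Call $y_j=u_1+\dots+u_j$ \emph{slow} if, for all $i\le j$, we have
$\|u_i\|\le C_1b_i$ in the unit $\ell_i$, and $Y_i=\nabla y_i$ takes its values
in $\K$. The constant $C_1$ is chosen in Step~4. Constants that multiply a
positive power of $b$ may depend on it.

Given $q$ and $r>0$, let $i$ be the last index $\le j$ with $\ell_i\ge r$, or
$i=0$ if there is none. Let $\bar y$ be the affine function with
$\bar y(q)=y_j(q)$ and gradient $\bar Y=Y_i(q)\in\K$. Summing geometric series
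over the octaves above and below $r$ gives
\begin{equation}
|Y_i(q')-\bar Y|\lesssim b\Big(\frac{|q'-q|}r\Big)^{\alpha},\qquad
|y_j(q')-\bar y(q')|\lesssim b\,r\Big(1+\frac{|q'-q|}r\Big)^2 .
\label{slow}
\end{equation}
Let $\LL_ju=\Delta^{-1}\dv(\F'(Y_j)\nabla u)$. This operator is bounded on $X$
by (\ref{tri}), and $\LL_0$ is the identity.

\begin{lemma}\label{lin}
Let $y_j$ be slow, take $\ell_{j+1}$ as the unit, and let $\ep$ be small. If
$u\in X$ and $\LL_ju=h$, then
\begin{equation}
\|u\|_\gamma\le C_0\|h\|_\gamma ,
\label{apriori}
\end{equation}
with $C_0$ independent of $C_1$. If $h=\nabla\psi$, then for every $q$
\begin{equation}
\big|\nabla u(q)+(T_{Y_j(q)}\Delta\psi)(q)\big|\lesssim b\,\|h\| .
\label{frozen}
\end{equation}
\end{lemma}

\begin{proof}
Fix $q$ and $r$. Let $z$ and $\bar z$ correspond to $y_j$ and $\bar y$. The
equation becomes
\[
\dv(\F'(\bar Y)\nabla u)=\Delta h-\dv\Gamma,\qquad
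\Gamma=3\{u,z-\bar z,z+\bar z\}.
\]
The left side has the symbol $-|k|^2A_{k/|k|}(\bar Y)$. By Lemma~\ref{sym},
\begin{equation}
\Pi_ru=\Phi_r*h+r\,\Phi'_r*\Gamma ,
\label{param}
\end{equation}
where $\Phi$ and $\Phi'$ are operator-valued Schwartz kernels with vanishing
moments, bounded uniformly for $\bar Y\in\K$. At $q$, the first term is
$\lesssim\omega w\|h\|_\gamma$. We claim that the second is
$\lesssim b^\alpha\omega w\|u\|_\gamma$.

For $r\le1$ we have $\bar Y=Y_j(q)$, so
$|\nabla(z-\bar z)(q')|\lesssim b|q'-q|^\alpha$. This gives the claim, even
with $b$ in place of $b^\alpha$.

For $r>1$ the gradient of $z-\bar z$ need not be small, and we use the
divergence structure, as in the usual estimates for Jacobians \cite{BN}. Let
$\tilde u$ be $u$ mollified on the scale $br$. Then
\[
|u-\tilde u|\lesssim(br)^\alpha w\|u\|_\gamma,\qquad
|\nabla\tilde u|\lesssim(br)^{\alpha-1}w\|u\|_\gamma .
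\]
In the part of $\Gamma$ containing $u-\tilde u$, apply (\ref{null}) with
$f=u-\tilde u$. In the part containing $\tilde u$, apply it with $f=z-\bar z$
and use (\ref{slow}). Integration by parts gives
\[
r|\Phi'_r*\Gamma(q)|\lesssim
\big[(br)^\alpha+br\,(br)^{\alpha-1}\big]w\|u\|_\gamma ,
\]
which proves the claim. By (\ref{LP}),
$\|u\|_\gamma\le C\|h\|_\gamma+C'b^\alpha\|u\|_\gamma$, where only $C'$ depends
on $C_1$. Since $\|u\|_\gamma\le\|u\|<\infty$, the last term can be absorbed.

To prove (\ref{frozen}), use the tangent to $y_j$ at $q$ as $\bar y$ for
\emph{all} $r$, and sum the gradient of (\ref{param}) over $r$. The first terms
add up to $-T_{\bar Y}\Delta\psi$. The second terms are
$\lesssim br^\alpha\|u\|$ for $r\le1$. For $r>1$, use (\ref{null}) with
$f=u-u(q)$ and the bound $|\nabla(z-\bar z)|\lesssim b|q'-q|^\alpha$; they are
then $\lesssim br^{2\alpha-1}\|u\|$. Both series converge.
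\end{proof}

\subsection*{4. Construction of the solution}

Assume that $y_{j-1}$ is slow, that it solves the divergence of (\ref{rec}),
and that $\LL_{j-1}$ is invertible on $X$. All this holds for $j=1$. Take
$\ell_j$ as the unit.

The field $\varphi_j$ is band-limited, so it equals its convolution with a
fixed Schwartz kernel. Hence $\varphi_j$, $m_j$ and each of their derivatives
are $\lesssim m_j$. It follows that $c_j\varphi_j$, $\psi_j$ and each of their
derivatives are $\lesssim b_j$. In particular, $h_j=\nabla\psi_j$ satisfies
$\|h_j\|\le C_2b_j$, with $C_2$ independent of $C_1$. We choose $C_1=2C_0C_2$.

The increment $u_j$ has to solve
\[
\LL_{j-1}u=h_j-\Delta^{-1}\dv\big(3\{u,u,z_{j-1}\}+\{u,u,u\}\big).
\]
By (\ref{tri}) and (\ref{apriori}), this defines a contraction of the ball
$\|u\|\le C_1b_j$ when $\ep$ is small. The same estimates show that its fixed
point satisfies
\begin{equation}
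u_j=u_j'+u_j'',\qquad u_j'=\LL_{j-1}^{-1}h_j,\qquad
\|u_j''\|\lesssim b_j^2,\qquad \|u_j\|_{1/2}\lesssim\|h_j\|_{1/2}.
\label{step}
\end{equation}

We next show that $Y_j$ stays in $\K$. Suppose that $Y_{j-1}(p)$ is at distance
at least $d/2$ from $\K_0$. By (\ref{slow}), $\chi(Y_{j-1})$ then vanishes on a
ball around $p$ of radius $\gtrsim b^{-1/\alpha}=b^{-4}$, and so does $h_j$.
Therefore $\|h_j\|_{1/2}\lesssim b^2b_j$, and (\ref{step}) gives
$|\nabla u_j(p)|\lesssim b^2b_j$. The same holds at all the earlier steps.
Counting from the last step at which the distance was less than $d/2$, we obtain
at every point
\[
\operatorname{dist}(Y_j(p),\K_0)\le\frac d2+Cb+Cb^2\sum_ib_i\le d ,
\]
by (\ref{sums}). Thus $y_j$ is slow. Finally, $\LL_j-\LL_{j-1}$ has norm
$\lesssim b$ by (\ref{tri}), while $\LL_{j-1}^{-1}$ has norm at most $C_0$.
Hence $\LL_j$ is invertible, and the induction is complete.

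We have solved $\dv Z=0$, where $Z=\F(Y_j)-\Delta\sum_{i\le j}\psi_i\,I$. This
bounded field is the sum of a multiple of $I$ and the closed two-form
$J^TY-Y^TJ$. A second divergence shows that the scalar part is harmonic, hence
constant. The two-form is then closed and divergence-free, so it is constant as
well. The averages of $Z$ on large scales tend to zero, by Lemma~\ref{jac} with
$u=y_j$ and by the boundedness of the $\psi_i$. Therefore $Z=0$.

Since $J$ and $J^{-1}$ are uniformly bounded, Hadamard's inverse function
theorem shows that $q\mapsto x(q,a)$ is a bi-Lipschitz diffeomorphism of
$\mathbb R^3$. The construction commutes with translations, so $Y_j$,
$\nabla u_j'$ and $\nabla u_j''$ are jointly homogeneous. This proves
Theorem~\ref{main}(a).

\subsection*{5. The diffusion limit}

Fix $q$ and write $\bar Y=Y_{j-1}(q)$. We first show that
\begin{equation}
\nabla u_j'(q)=\chi(\bar Y)\,(T_{\bar Y}\delta_j)(q)+e_j,\qquad
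\E|e_j|^2\lesssim b^2b_j^2 .
\label{euler}
\end{equation}
By (\ref{frozen}), it suffices to estimate $T_{\bar Y}\Delta f$ at $q$, where
\[
f=\psi_j-\chi(\bar Y)\varphi_j
=\big(\chi_j-\chi(\bar Y)\big)c_j\varphi_j+\chi(\bar Y)(c_j-1)\varphi_j .
\]
In the unit $\ell_j$, the dyadic decomposition gives
\[
|T_{\bar Y}\Delta f(q)|\lesssim\sum_r\min(r,r^{-2})
\int\frac{(|f|+|\nabla^3f|)(q+rs)}{(1+|s|)^5}\,d^3s .
\]
By (\ref{slow}), the first term of $f$ and its derivatives at $q'$ are
$\lesssim bb_j(1+|q'-q|)^\alpha$. The second term and its derivatives are
$\lesssim m_j\mathbf 1_{m_j\ge b_j}$. Jensen's inequality bounds
$\E\exp(m_j^2/Cv_j)$, so this last quantity has $L^2$ norm
$\lesssim\sqrt{v_j}\exp(-\ln^2\ep/C')\lesssim bb_j$. This proves (\ref{euler}).

Reverse the sign of $B$ in the $j$th octave. This leaves $Y_{j-1}$, $\chi_j$ and
$c_j$ unchanged, and it reverses $e_j$. The $e_j$ are therefore martingale
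differences. Doob's inequality and (\ref{sums}) give
\[
\E\max_j\Big|\sum_{i\le j}e_i\Big|^2\lesssim b^2\ln^2\ep .
\]

The sum $Z_j=\sum_{i\le j}\nabla u_i''$ cannot be estimated term by term, since
$\sum b_i^2$ is not small. However, its terms are concentrated on different
scales. By (\ref{step}) and (\ref{LP}),
\[
|\Pi_rZ_N|\lesssim\sum_ib_i^2\min(r/\ell_i,\ell_i/r)^\alpha .
\]
Pieces of a homogeneous field with disjoint spectra are orthogonal in $L^2$.
Young's inequality for sequences then gives
\[
\E|Z_N|^2\lesssim\sum_r\E|\Pi_rZ_N|^2\lesssim\sum_ib_i^4\lesssim b^2\ln^2\ep .
\]
By (\ref{win}), $Z_j$ differs by $O(b^2)$ from the average of $Z_N$ over a ball
of radius $\ell_j$. Wiener's maximal ergodic theorem \cite{Cal} bounds the $L^2$
norm of the supremum of such averages by a constant times the $L^2$ norm of the
field. Hence $\E\max_j|Z_j|^2\lesssim b^2\ln^2\ep$.

Since $R_n$ is even in $n$, the main term of (\ref{euler}) equals
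\[
\chi(\bar Y)\int_{S_{j-1}}^{S_j}\!\int R_n[\bar Y]\,
\cas\big(k(S)\,n\cdot q\big)\,B(dS,dn).
\]
Thus $Y_j(q)$ is the Euler scheme for (\ref{SDE}), up to the two errors just
estimated. Let $\mathcal E_j=\E\max_{i\le j}|Y_i(q)-\Y_{S_i}(q)|^2$. The
coefficient $\chi R_n$ is bounded and Lipschitz, and
$\E|\Y_S-\Y_{S_{i-1}}|^2\lesssim v_i$ within the $i$th octave. Doob's inequality
and the It\^o isometry give
\[
\mathcal E_j\lesssim b^2\ln^2\ep+\sum_{i\le j}v_i(\mathcal E_{i-1}+v_i).
\]
As $\sum v_i\le\Lambda^{3/2}$, Gronwall's lemma yields
\begin{equation}
\mathcal E_N\lesssim b^2\ln^2\ep=\ep\ln^4\ep .
\label{strong}
\end{equation}

\subsection*{6. Coarse graining of the evolved fluid}

Given $L$, take $i$ and $\bar y$ as in (\ref{slow}), with $j=N$ and $r=L$. Then
$S_L=S_i$, and (\ref{win}) gives $W_L*Y=Y_i+O(b)$. Let $\bar x$ and $\bar J$
correspond to $\bar y$. Conservation of mass gives
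\[
\varrho_L(x(q))=\int W_L\big(x(q)-x(q')\big)\,d^3q' .
\]
If $x$ is replaced by $\bar x$, the integral equals $1/\det\bar J$. Both maps
are uniformly bi-Lipschitz, and by (\ref{slow}) they differ by
$\lesssim bL(1+|q'-q|/L)^2$. For a Schwartz window, the replacement therefore
changes the integral by $O(b)$. The same holds for the top-hat, because the two
integrands differ only in a shell of thickness $O(bL)$. These bounds are
deterministic and uniform in $a$ and $L$. Since $1/\det J$ is Lipschitz on $\K$,
part (b) follows from (\ref{strong}).

For part (c), put $H=f(1/\det J_i)$ and let $\tilde W$ be a Gaussian window. We
have $f(\varrho_L\circ x)=H+O(b)=\tilde W_L*H+O(b)$, by (\ref{slow}).
Homogeneity gives
\[
\E[\det J\;\tilde W_L*H]=\E[H\;\tilde W_L*\det J].
\]
The difference $\det J-\det\bar J$ is a sum of Jacobians containing $x-\bar x$.
Hence (\ref{null}) and (\ref{slow}) give $\tilde W_L*\det J=\det J_i+O(b)$.
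Using (\ref{strong}) once more completes the proof of Theorem~\ref{main}.\qed

\subsection*{7. Unmodified Gaussian data}

Let $\F_2$ be the nonlinear part of $\F$, and let
$\mathcal T=-\nabla\Delta^{-1}\dv$. Equation~(\ref{F}) implies
\begin{equation}
Y=\mathcal T\big(\delta_0I+\F_2(Y)\big).
\label{fix}
\end{equation}
Its iteration with $\delta_0=\lambda\delta_G$ generates the series
$\sum\lambda^mY^{(m)}$. The entries of $\mathcal T$ are products of Riesz
transforms. These are bounded on homogeneous Hilbert-valued random fields in
every $L^p$, $1<p<\infty$, by the Calder\'on--Zygmund theorem and transference
\cite{Cal}. Thus all moments of each $Y^{(m)}$ are bounded uniformly in $\ep$.
The sum $Y^{\le m}=\sum_{l\le m}\lambda^lY^{(l)}$ solves (\ref{fix}) up to
$O(\lambda^{m+1})$ in $L^2$.

Compose $\F_2$ with the projection onto a small ball around $0$, so that
$\mathcal T\F_2$ becomes a contraction in $L^2$. By Chebyshev's inequality, this
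changes $\F_2(Y^{\le m})$ by less than any power of $\lambda$ in $L^2$. Choose
$\chi$ equal to $1$ near $0$ and with $\K$ inside this ball. Let $Y$ and $\Y$ be
the fields of Theorem~\ref{main} for the Gaussian field $\lambda\delta_G$, with
$0<\lambda\le1$. The projection does not affect $Y$, so
\[
\|Y-Y^{\le m}\|_{L^2}\lesssim\lambda^{m+1}+\|\delta_0-\lambda\delta_G\|_{L^2}.
\]

The terms $-\Delta\psi_j-\lambda\delta_j$ are martingale differences. The proof
of (\ref{euler}), with $T_{\bar Y}$ replaced by $1$, shows that they equal
$(\chi(Y_{j-1})-1)\lambda\delta_j+O(bb_j)$ in $L^2$. Moreover
$\E|\Y_S|^p\le C_p\lambda^p$ for every $p$, so $1-\chi(\Y_S)$ is
$O(\lambda^{m+1})$ in $L^2$. With (\ref{strong}), it follows that
$\|\delta_0-\lambda\delta_G\|_{L^2}\lesssim\lambda^{m+1}+o(1)$ as $\ep\to0$.

The coefficients of (\ref{SDE}) are bounded, Lipschitz and smooth near $0$.
Taylor's formula, the It\^o isometry and Gronwall's lemma give the usual
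small-noise expansion
$\Y_{S_N}=\sum_{l\le m}\lambda^l\Y^{(l)}+O(\lambda^{m+1})$ in $L^2$, uniformly
in $\ep$. Combining these estimates with (\ref{strong}),
\[
\limsup_{\ep\to0}\Big\|\sum_{l\le m}\lambda^l\big(Y^{(l)}-\Y^{(l)}\big)
\Big\|_{L^2}\lesssim\lambda^{m+1}.
\]
By induction on $m$, the terms with $l<m$ tend to zero. Dividing by $\lambda^m$
and letting $\lambda\to0$ proves Theorem~\ref{pert}.\qed

\begin{thebibliography}{99}

\bibitem{EB} J. Ehlers and T. Buchert, Gen. Rel. Grav. {\bf 29} (1997) 733.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions} (Cambridge University Press, 1992).

\bibitem{Gaite} J. Gaite, \emph{The exact renormalization group in
Astrophysics}, arXiv preprint (January 2001).

\bibitem{Bond} J.R. Bond, S. Cole, G. Efstathiou and N. Kaiser, Astrophys. J.
{\bf 379} (1991) 440.

\bibitem{SBW} J. St\"ucker, P. Busch and S.D.M. White, \emph{The median density
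of the Universe}, arXiv:1710.09881.

\bibitem{RG} S. Matarrese and M. Pietroni, JCAP {\bf 06} (2007) 026;
S.M. Carroll, S. Leichenauer and J. Pollack, arXiv:1310.2920;
S. Floerchinger, M. Garny, N. Tetradis and U.A. Wiedemann, JCAP {\bf 01} (2017)
048.

\bibitem{LD} F. Bernardeau and P. Reimberg, Phys. Rev. D {\bf 94} (2016) 063520;
M.M. Ivanov, A.A. Kaurov and S. Sibiryakov, JCAP {\bf 03} (2019) 009.

\bibitem{SU} L. Dai, E. Pajer and F. Schmidt, \emph{On separate universes},
arXiv:1504.00351; J. St\"ucker \emph{et al.}, \emph{Measuring the tidal response
of structure formation}, arXiv:2003.06427.

\bibitem{Star} A.A. Starobinsky, Lect. Notes Phys. {\bf 246} (1986) 107.

\bibitem{MOW} P.S. Morfe, F. Otto and C. Wagner, arXiv:2410.15983 and
arXiv:2511.15473.

\bibitem{Pee} P.J.E. Peebles, \emph{The Large-Scale Structure of the Universe}
(Princeton University Press, 1980).

\bibitem{SF} R. Scoccimarro and J. Frieman, arXiv:astro-ph/9509047 and
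arXiv:astro-ph/9602070; see also R. Juszkiewicz \emph{et al.}, arXiv:0901.0697.

\bibitem{BN} H. Brezis and H.-M. Nguyen, Invent. Math. {\bf 185} (2011) 17.

\bibitem{Cal} N. Wiener, Duke Math. J. {\bf 5} (1939) 1;
A.P. Calder\'on, Proc. Natl. Acad. Sci. USA {\bf 59} (1968) 349.

\end{thebibliography}

\end{document}
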